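\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Xint#1{\mathchoice
 {\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
 {\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\PBMO}{\mathrm{PBMO}}

\begin{document}

\title{Sharp parabolic John--Nirenberg inequalities with and without time lag}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B35}
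\keywords{Parabolic John--Nirenberg space, parabolic BMO, time lag, median, sharp estimate}

\begin{abstract}
We find the exact rate at which the John--Nirenberg inequalities for parabolic $JN_q$ and parabolic BMO deteriorate as the time lag tends to zero, and we prove the optimal inequality with no lag. If time scales as the $p$th power of space, the critical exponent is given by $1/\kappa_*=1/q+1/(p-1)$. A strong type estimate holds at this exponent when the oscillation is measured from a median. Consequently, the lag can be removed from the definition of the space if and only if the integrability exponent is at most $\kappa_*$. Above $\kappa_*$, the spaces without lag are all different.
\end{abstract}

\maketitle

\section{Introduction}

John and Nirenberg \cite{JN} proved that BMO functions are locally exponentially integrable and that functions in $JN_q$ are locally in weak $L^q$. The parabolic theory goes back to Moser \cite{Moser64} and was developed by Fabes and Garofalo \cite{FG} and Aimar \cite{Aimar}. Here time scales as the $p$th power of space, $1<p<\infty$. The positive and the negative oscillation are measured in the upper and the lower part of a rectangle, which are separated by a time lag $0\le\gamma<1$. For $1<q<\infty$ and $0<r<q$, Myyryl\"ainen and Yang \cite{MY} defined the space $PJN^+_{q,\gamma,r}$ by the condition
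\[
\norm f^q=\sup\sum_i|R_i^+(\gamma)|\inf_{c\in\R}\biggl(\dashint_{R_i^+(\gamma)}(f-c)_+^r+\dashint_{R_i^-(\gamma)}(f-c)_-^r\biggr)^{q/r}<\infty,
\]
where $\{R_i\}$ ranges over families of disjoint parabolic rectangles; see Section~\ref{sec:def} for notation. Their main result states that if $\rho+\sigma>0$, then for some constant $c$
\begin{equation}\label{eq:MY}
|R^+(\rho)\cap\{(f-c)_+>\lambda\}|+|R^-(\sigma)\cap\{(f-c)_->\lambda\}|\le C(\rho,\sigma)\frac{\norm f^q}{\lambda^q}.
\end{equation}
It follows that the spaces with $\gamma>0$ depend on neither $\gamma$ nor $r$. The limiting case $q=\infty$ is the space $\PBMO^+_{\gamma,r}$, for which exponential estimates are due to Saari \cite{Saari} and to Kinnunen, Myyryl\"ainen and Yang \cite{KMY}. Recently Kong, Yang and Yuan \cite{KYY} characterized it for $\gamma>0$ by a single one-sided condition. In all these results the conclusion has a positive lag, and the equivalence theorems leave out $\gamma=0$.

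The aim of this paper is to settle what happens as the lag disappears. Let
\[
\frac1{\kappa_*}=\frac1q+\frac1{p-1},\qquad 1<q\le\infty,
\]
and suppose first that $\gamma>0$. Theorem~\ref{thm:lag} gives \eqref{eq:MY} with $C(\rho,\sigma)=C(\rho+\sigma)^{-q/(p-1)}$, and this order is best possible. The proof in \cite{MY} gives the exponent $(n+pq/r)/(p-1)$, $r\le1$, in place of $q/(p-1)$. Our main result, Theorem~\ref{thm:main}, treats $\rho=\sigma=0$. It implies that
\begin{equation}\label{eq:intro}
\biggl(\dashint_{R^+}(f-m)_+^{\kappa_*}+\dashint_{R^-}(f-m)_-^{\kappa_*}\biggr)^{1/\kappa_*}\le C|R|^{-1/q}\norm f,
\end{equation}
where $m$ is any median of $f$ on $R$. Theorem~\ref{thm:ri} determines all rearrangement invariant norms that may appear on the left. No larger exponent is possible, even in the weak sense. No estimate can hold for $\rho+\sigma<0$, since nonincreasing functions of time have seminorm zero.

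We also obtain the sharp results under the stronger hypothesis $\gamma=0$. The critical exponent is then $\max\{\kappa_*,r\}$, so \eqref{eq:MY} and its exponential counterpart fail without a lag for every choice of the parameters. Corollary~\ref{cor:spaces} classifies the spaces. In particular, on a bounded cylinder and for $\gamma>0$,
\[
\PBMO^+_{0,r}=\PBMO^+_{\gamma,r}\quad\text{if and only if}\quad r\le p-1 .
\]
The usual case $p=2$, $r=1$ lies exactly at the endpoint.

The exponent $p-1$ is familiar from parabolic equations. For logarithms of positive supersolutions, a weak $L^{p-1}$ estimate without a lag was derived from the equation by Moser \cite{Moser71} for $p=2$ and by Kinnunen and Kuusi \cite{KK} for general $p$. By \eqref{eq:intro}, the parabolic BMO condition alone implies the strong type estimate.

Our starting point is the inequality with one fixed lag from \cite{MY,KMY}. As in \cite{Saari,KMY,MY}, we cross a cube in a short time by a chain of small rectangles. To get the sharp rate we average over chains, as in the classical proof of the Poincar\'e inequality; compare the trajectories of Niebel and Zacher \cite{NZ}. The endpoint is reached by letting the lag depend on the function.

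\section{Definitions and basic estimates}\label{sec:def}

We work in $\R^{n+1}$, $n\ge1$, with parameters
\[
1<p<\infty,\qquad 1<q\le\infty,\qquad 0<r<q,\qquad 0\le\gamma<1,
\]
and with the convention $1/\infty=0$. The letter $C$ denotes positive constants that depend only on these parameters and $n$, unless a further dependence is indicated. We write $f_A=\dashint_Af$ for the integral average, $f_\pm=\max\{\pm f,0\}$ and $\Omega_T=\Omega\times(0,T)$. Null sets are ignored.

\begin{definition}
Let $Q(x,L)=\{y\in\R^n:|y-x|_\infty<L\}$. The parabolic rectangle with center $(x,t)$ and radius $L$ is $R=R(x,t,L)=Q(x,L)\times(t-L^p,t+L^p)$. For $-1<\rho<1$, let
\[
R^+(\rho)=Q(x,L)\times(t+\rho L^p,t+L^p),\qquad R^-(\rho)=Q(x,L)\times(t-L^p,t-\rho L^p),
\]
and $R^\pm=R^\pm(0)$.
\end{definition}

\begin{definition}
For a parabolic rectangle $P$ and $c\in\R$, let
\[
\omega_{\gamma,r}(f,P,c)=\biggl(\dashint_{P^+(\gamma)}(f-c)_+^r+\dashint_{P^-(\gamma)}(f-c)_-^r\biggr)^{1/r},
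\qquad\omega_{\gamma,r}(f,P)=\inf_{c\in\R}\omega_{\gamma,r}(f,P,c).
\]
If $U\subset\R^{n+1}$ is open, then $PJN^+_{q,\gamma,r}(U)$ consists of the functions $f\in L^r_{\rm loc}(U)$ with
\[
\norm f_U=\sup\Bigl\lVert\bigl(|P_i^+(\gamma)|^{1/q}\,\omega_{\gamma,r}(f,P_i)\bigr)_i\Bigr\rVert_{\ell^q}<\infty ,
\]
the supremum being over countable families of disjoint parabolic rectangles $P_i\subset U$. For $q=\infty$ this is $\PBMO^+_{\gamma,r}(U)$.
\end{definition}

The cubes in \cite{MY,KMY} are closed. This gives the same seminorm, as one sees by shrinking the rectangles slightly and applying Fatou's lemma. Fatou's lemma also shows that the infimum over $c$ is attained. The reflection $f(x,t)\mapsto-f(x,-t)$ preserves the seminorm and exchanges the estimates for the upper and the lower parts. We define
\begin{equation}\label{eq:theta}
\theta=\begin{cases}\dfrac1{p-1},&\gamma>0,\\[8pt] \min\Bigl\{\dfrac1{p-1},\dfrac1r-\dfrac1q\Bigr\},&\gamma=0,\end{cases}
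\qquad\qquad\frac1\kappa=\theta+\frac1q .
\end{equation}
Thus $\kappa=\kappa(\gamma,r)$ equals $\kappa_*$ if $\gamma>0$ and $\max\{\kappa_*,r\}$ if $\gamma=0$. In both cases $\kappa<q$.

We use the following known result.

\begin{theorem}[\cite{MY,KMY}]\label{thm:known}
Let $P$ be a parabolic rectangle and $f\in PJN^+_{q,\gamma,r}(P)$. There is $c_P\in\R$ such that
$G_P=(f-c_P)_+\chi_{P^+(1/5)}+(f-c_P)_-\chi_{P^-(1/5)}$ satisfies, for every $\lambda>0$,
\[
|\{G_P>\lambda\}|\le C\lambda^{-q}\norm f_P^q\quad(q<\infty),\qquad
|\{G_P>C\lambda\norm f_P\}|\le Ce^{-\lambda}|P|\quad(q=\infty).
\]
\end{theorem}

For $q<\infty$ this is \cite[Theorem 4.1]{MY}, since H\"older's inequality allows us to replace $\gamma$ by $\max\{\gamma,\frac12\}$ and $r$ by $\min\{r,1\}$. For $q=\infty$, the equivalence of seminorms in \cite[Section 4]{KMY} allows us to pass to lag $\frac1{10}$ and exponent one, and then \cite[Theorem 3.1]{KMY} applies.

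Fix a parabolic rectangle $R$ and $f\in PJN^+_{q,\gamma,r}(R)$, and write $\norm f=\norm f_R$. For a parabolic rectangle $P\subset R$, put $a(P)=|P|^{-1/q}\norm f_P$. Integrating the estimates in Theorem~\ref{thm:known} gives
\begin{equation}\label{eq:avg}
\dashint_PG_P^r\le Ca(P)^r\qquad\text{and}\qquad
\dashint_AG_P\le Ca(P)\Bigl(\frac{|P|}{|A|}\Bigr)^{1/q}\log\frac{e|P|}{|A|}
\end{equation}
for every $A\subset P$ of positive measure. A subset of $R$ that stays away from the top and the bottom of $R$ is covered by finitely many sets $P^+(1/5)$, and also by finitely many sets $P^-(1/5)$. Hence $|f|^s$ is integrable on such a set for every $0<s<q$.

We call a function $g\ge0$ \emph{admissible on $S$} if, for every $\lambda>0$,
\[
|S\cap\{g>\lambda\}|\le C\lambda^{-q}\norm f^q\quad(q<\infty),\qquad
|S\cap\{g>C\lambda\norm f\}|\le Ce^{-\lambda}|S|\quad(q=\infty).
\]

\begin{lemma}\label{lem:pack}
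Let $(P_i)$ be a finite family of parabolic subrectangles of $R$, each of which meets at most $C$ members of the family. Then
\[
\bigl\lVert\bigl(|P_i|^{1/q}a(P_i)\bigr)_i\bigr\rVert_{\ell^q}\le C\norm f .
\]
If $S$ is a disjoint union of sets $D_i\subset P_i^+(1/5)$ with $|P_i|\le C|D_i|$, then $\sum_iG_{P_i}\chi_{D_i}$ is admissible on $S$.
\end{lemma}

\begin{proof}
Let $q<\infty$. A greedy coloring splits the family into at most $C$ subfamilies of disjoint rectangles. Over each of them $\sum\norm f_{P_i}^q\le\norm f^q$ by the definition of the seminorm. This proves the first claim, and the second follows by summing the estimates of Theorem~\ref{thm:known}. For $q=\infty$, use $\norm f_{P_i}\le\norm f$ and $\sum|P_i|\le C|S|$ instead.
\end{proof}

\section{Chaining arguments and a small time lag}

In this section we prove the John--Nirenberg inequality with the sharp dependence on the lag.

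\begin{theorem}\label{thm:lag}
Let $R$ be a parabolic rectangle, $f\in PJN^+_{q,\gamma,r}(R)$, $-1<\rho,\sigma<1$ and $\rho+\sigma>0$. If $\theta<1/(p-1)$, assume also that $|\rho-\sigma|\le\frac12$. Then there is $c\in\R$ such that
$F=(f-c)_+\chi_{R^+(\rho)}+(f-c)_-\chi_{R^-(\sigma)}$ satisfies, for every $\lambda>0$,
\begin{align*}
|\{F>\lambda\}|&\le C(\rho+\sigma)^{-\theta q}\,\frac{\norm f^q}{\lambda^q}&&(q<\infty),\\
\bigl|\bigl\{F>C\bigl((\rho+\sigma)^{-\theta}+\lambda\bigr)\norm f\bigr\}\bigr|&\le Ce^{-\lambda}|R|&&(q=\infty).
\end{align*}
The constant $C$ does not depend on $\rho$ or $\sigma$. With $1/(p-1)$ in place of $\theta$, no restriction on $\rho-\sigma$ is needed.
\end{theorem}

The statement is invariant under translations and parabolic dilations. We may therefore assume that
\[
R=Q\times(-T_-,T_+),\qquad Q=Q(0,1),\qquad T_-+T_+=2,
\]
and that the gap between $R^-(\sigma)$ and $R^+(\rho)$ is $Q\times(-\delta/2,\delta/2)$, where $\delta=\rho+\sigma$. The condition $|\rho-\sigma|\le\frac12$ means that $\frac34\le T_\pm\le\frac54$. For $0<d\le T_+$ and $0<d'\le T_-$, let
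\[
S_d=Q\times(\tfrac d2,d),\qquad\mu(d)=f_{Q\times(d/8,\,3d/16)},\qquad\mu'(d')=f_{Q\times(-3d'/16,\,-d'/8)} .
\]
We shall use the fact that a box in $Q$ with edges at most $2\ell\le2$ is contained in a cube of radius $\ell$ inside $Q$. The first lemma compares averages in the time direction.

\begin{lemma}\label{lem:vert}
We have $\mu(d)-\mu'(d')\le\beta(d)+\beta(d')$, where $\beta(d)=Cd^{-1/q}\log(2e/d)\norm f$.
\end{lemma}

\begin{proof}
Let $J=(d/8,3d/16)$, $J'=(-3d'/16,-d'/8)$ and $\Delta=3(|J|+|J'|)$. Put $\ell=(\Delta/2)^{1/p}\le1$ and $N=\lceil1/\ell\rceil$, so that $1\le N\ell\le2$. Divide $Q$ into $N^n$ congruent cubes $Q_i$, and choose cubes $\widetilde Q_i$ of radius $\ell$ with $Q_i\subset\widetilde Q_i\subset Q$. Then $P_i=\widetilde Q_i\times(-3d'/16,3d/16)$ is a parabolic rectangle with time length $\Delta$. Since $|J|,|J'|\le2\Delta/5$, we have $Q_i\times J\subset P_i^+(1/5)$ and $Q_i\times J'\subset P_i^-(1/5)$. By \eqref{eq:avg},
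\[
f_{Q_i\times J}-f_{Q_i\times J'}\le\dashint_{Q_i\times J}G_{P_i}+\dashint_{Q_i\times J'}G_{P_i}
\le Ca(P_i)\Delta^{1/q}\Bigl(d^{-1/q}\log\frac{2e}d+(d')^{-1/q}\log\frac{2e}{d'}\Bigr).
\]
Now take the mean over $i$. H\"older's inequality and Lemma~\ref{lem:pack} give
\[
N^{-n}\sum_ia(P_i)\le C(N^n|P_1|)^{-1/q}\norm f\le C\Delta^{-1/q}\norm f.\qedhere
\]
\end{proof}

The next lemma is the source of the exponent $1/(p-1)$.

\begin{lemma}\label{lem:hor}
For $0<d\le T_+$ we have $(f-\mu(d))_+\le g+h$ on $S_d$, where $g$ is admissible on $S_d$ and $\norm h_{L^q(S_d)}\le Cd^{-1/(p-1)}\norm f$.
\end{lemma}

\begin{proof}
Let
\[
M=\bigl\lceil(7\cdot3^p/d)^{1/(p-1)}\bigr\rceil,\qquad\tau=\frac d{16M},\qquad\ell=\Bigl(\frac{5\tau}2\Bigr)^{1/p},\qquad N=\lceil3/\ell\rceil .
\]
Then $\ell<1$ and $(M\ell)^p=5dM^{p-1}/32>3^p$. Consequently
\[
3\le N\ell\le4\qquad\text{and}\qquad4\le N\le M\le Cd^{-1/(p-1)} .
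\]
Divide $Q$ into congruent cubes $Q_i$, indexed in the natural way by $i\in\{1,\dots,N\}^n$. Let $\widetilde Q_i\subset Q$ be a cube of radius $\ell$ that contains every $Q_{i'}$ with $|i'-i|_\infty\le1$. For $z=(i,j)$ in the box $\mathcal I=\{1,\dots,N\}^n\times\{2M+1,\dots,16M\}$, define
\[
D_z=Q_i\times((j-1)\tau,j\tau)\qquad\text{and}\qquad P_z=\widetilde Q_i\times((j-5)\tau,j\tau).
\]
The sets $P_z$ are parabolic subrectangles of $R$, each of them meets at most $C$ others, $D_z\subset P_z^+(1/5)$ and $|P_z|\le C|D_z|$. Put $a_z=a(P_z)$ for $z\in\mathcal I$ and $a_z=0$ for $z\in\mathbb Z^{n+1}\setminus\mathcal I$.

Call $(u,-k)\in\mathbb Z^n\times\mathbb Z$ a \emph{step} if $|u|_\infty\le1$ and $k\in\{3,4\}$. If $z,z'\in\mathcal I$ and $z'-z$ is a step, then $D_{z'}\subset P_z^-(1/5)$, and \eqref{eq:avg} gives
\begin{equation}\label{eq:step}
c_{P_z}\le f_{D_{z'}}+Ca_z\qquad\text{and}\qquad f_{D_{z'}}\le c_{P_{z'}}+Ca_{z'} .
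\end{equation}

Let $\mathcal U=\{(i,j)\in\mathcal I:j>8M\}$ and $\mathcal V=\{(i,j)\in\mathcal I:j\le3M\}$. The sets $D_z$, $z\in\mathcal U$, partition $S_d$, and $\mu(d)$ is the mean of $f_{D_w}$ over $w\in\mathcal V$. Every $v=(v',-v'')$ in the difference set $\mathcal V-\mathcal U$ satisfies $|v'|_\infty<N$ and $5M<v''<14M$. Thus
\[
\#(\mathcal V-\mathcal U)\le(2N)^n9M=9\cdot2^n\,\#\mathcal V .
\]
Moreover, $K_v=\lfloor v''/3\rfloor$ lies between $M$ and $5M$, and $v''$ is a sum of $K_v$ numbers from $\{3,4\}$. Since $K_v\ge N$, we can fix a path $0=\pi_v(0),\dots,\pi_v(K_v)=v$ whose increments are steps and whose coordinates are all monotone.

If $z\in\mathcal U$, $w\in\mathcal V$ and $v=w-z$, then the path $z+\pi_v$ stays in the box $\mathcal I$. Adding the inequalities \eqref{eq:step} along it, we obtain
\[
c_{P_z}-f_{D_w}\le C\sum_{k=0}^{K_v}a_{z+\pi_v(k)} .
\]
Taking the mean over $w\in\mathcal V$ gives
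\[
c_{P_z}-\mu(d)\le H_z:=\frac C{\#\mathcal V}\sum_{v\in\mathcal V-\mathcal U}\sum_{k=0}^{K_v}a_{z+\pi_v(k)} .
\]
As a function of $z$, each term of this sum is a translate of $(a_z)$. Hence $\norm{(H_z)}_{\ell^q}\le CM\norm{(a_z)}_{\ell^q}$ by Minkowski's inequality. Let
\[
g=\sum_{z\in\mathcal U}G_{P_z}\chi_{D_z}\qquad\text{and}\qquad h=\sum_{z\in\mathcal U}H_z\chi_{D_z}.
\]
Then $(f-\mu(d))_+\le g+h$ on $S_d$. By Lemma~\ref{lem:pack}, $g$ is admissible and $\norm h_{L^q}\le CM\norm f$.
\end{proof}

When $\gamma=0$, large rectangles carry information about thin time intervals. We exploit this with a chain of rectangles of decreasing size.

\begin{lemma}\label{lem:zero}
Assume that $\gamma=0$ and $\frac34\le T_\pm\le\frac54$. Let $P_*=R(0,0,\frac12)$ and let $c$ minimize $\omega_{0,r}(f,P_*,\cdot)$. For $0<d\le T_+$ we have $(f-c)_+\le g+h$ on $S_d$, where $g$ is admissible on $S_d$ and $\norm h_{L^q(S_d)}\le Cd^{1/q-1/r}\norm f$.
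\end{lemma}

\begin{proof}
Let $\ell=(5d/8)^{1/p}<1$ and choose the integer $k\ge1$ with $\ell/2<2^{-k}\le\ell$. Put
\[
\eta_j=2^{-p-4}(j+1)^{-2}d,\qquad t_0=0,\qquad t_{j+1}=t_j+\eta_j .
\]
Then $t_j\le d/16$ and $\eta_j\le2^{-kp}$ for all $j$. For $x\in Q$, let $Q_j(x)$ be the dyadic subcube of $Q$ of radius $2^{-j}$ containing $x$. Choose a cube $\widetilde Q(x)$ of radius $\ell$, depending only on $Q_k(x)$, with $Q_k(x)\subset\widetilde Q(x)\subset Q$. Consider the chain of parabolic rectangles given by $P_0(x)=P_*$,
\[
P_j(x)=Q_j(x)\times(t_j-2^{-jp},t_j+2^{-jp})\quad(1\le j\le k),\qquad P_{k+1}(x)=\widetilde Q(x)\times(-\tfrac d4,d).
\]
They lie in $R$, and the radius of $P_j(x)$ is comparable to $2^{-j}$. The time intervals of $P_{k+1}^+(1/5)$ and $P_{k+1}^-(1/5)$ are $(d/2,d)$ and $(-d/4,d/4)$.

Let $c_0(x)=c$, let $c_j(x)$ be a fixed minimizer of $\omega_{0,r}(f,P_j(x),\cdot)$ for $1\le j\le k$, and let $c_{k+1}(x)=c_{P_{k+1}(x)}$. Write $a_j(x)=a(P_j(x))$. Lemma~\ref{lem:pack}, applied to each generation separately, gives
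\begin{equation}\label{eq:gen}
\norm{a_j}_{L^q(Q)}\le C2^{jp/q}\norm f,\qquad0\le j\le k+1 .
\end{equation}

For $0\le j\le k$, let $A_j$ be the product of $(t_j,t_{j+1})$ and the intersection of the spatial cubes of $P_j$ and $P_{j+1}$. Then $|A_j|\ge2^{-jn}\eta_j/C$ and $A_j\subset P_j^+\cap P_{j+1}^-$. In addition, $A_k\subset P_{k+1}^-(1/5)$. We average the $r$th power of the inequality
\[
(c_{j+1}-c_j)_+\le(f-c_{j+1})_-+(f-c_j)_+
\]
over $A_j$. Using $\omega_{0,r}(f,P)\le2a(P)$, and the first estimate in \eqref{eq:avg} for $P_{k+1}$, we get
\[
(c_{j+1}-c_j)_+\le C(2^{-jp}/\eta_j)^{1/r}(a_j+a_{j+1}).
\]
By \eqref{eq:gen} and $r<q$, the function $H=\sum_{j=0}^k(c_{j+1}-c_j)_+$ satisfies
\[
\norm H_{L^q(Q)}\le Cd^{-1/r}\norm f\sum_{j=0}^\infty(j+1)^{2/r}2^{-jp(1/r-1/q)}\le Cd^{-1/r}\norm f .
\]
The claim follows with $h(x,t)=H(x)$ and $g(x,t)=G_{P_{k+1}(x)}(x,t)$, which is admissible on $S_d$ by Lemma~\ref{lem:pack}.
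\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lag}]
Lemma~\ref{lem:vert} provides $c\in\R$ with
\[
\sup_{0<d\le T_+}\bigl(\mu(d)-\beta(d)\bigr)\le c\le\inf_{0<d'\le T_-}\bigl(\mu'(d')+\beta(d')\bigr).
\]
The constant $\beta(d)$ has $L^q(S_d)$ norm at most $C\log(2e/d)\norm f\le Cd^{-1/(p-1)}\norm f$. Lemma~\ref{lem:hor} therefore shows that, for every $0<d\le T_+$,
\begin{equation}\label{eq:slab}
(f-c)_+\le g_d+h_d\ \text{ on }S_d,\qquad g_d\text{ is admissible on }S_d,\qquad\norm{h_d}_{L^q(S_d)}\le Cd^{-\vartheta}\norm f,
\end{equation}
with $\vartheta=1/(p-1)$. If $\theta<1/(p-1)$ and $|\rho-\sigma|\le\frac12$, we may instead take $c$ from Lemma~\ref{lem:zero}, and then \eqref{eq:slab} holds with $\vartheta=\theta$. Both choices are compatible with the reflection $-f(x,-t)$. Hence $(f-c)_-$ satisfies the corresponding estimates in the past with the same $c$.

The set $R^+(\rho)$ is covered by the disjoint slabs $S_d$ with $d=2^{-k}T_+>\delta/2$, $k\ge0$. If $q<\infty$, then \eqref{eq:slab} and $d\le2$ give
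\[
|S_d\cap\{(f-c)_+>\lambda\}|\le Cd^{-\vartheta q}\lambda^{-q}\norm f^q,
\]
and we sum a geometric series. If $q=\infty$, then $h_d\le C\delta^{-\vartheta}\norm f$ on each of these slabs, so that
\[
|S_d\cap\{(f-c)_+>C(\delta^{-\vartheta}+\lambda)\norm f\}|\le Ce^{-\lambda}|S_d|,
\]
and we sum again. The same argument applies to $R^-(\sigma)$.
\end{proof}

\section{Parabolic John--Nirenberg inequality without time lag}

We now remove the lag. A median of $f$ on $R$ is a number $m$ such that both $R\cap\{f>m\}$ and $R\cap\{f<m\}$ have measure at most $|R|/2$. The following theorem shows that the constant in the John--Nirenberg inequality can be large only if the oscillation is supported on a small set.

\begin{theorem}\label{thm:main}
Let $R$ be a parabolic rectangle, $f\in PJN^+_{q,\gamma,r}(R)$ and let $m$ be a median of $f$ on $R$. Put
\[
F=(f-m)_+\chi_{R^+}+(f-m)_-\chi_{R^-}\qquad\text{and}\qquad\varepsilon=\frac{|\{F>0\}|}{|R|}.
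\]
Then
\begin{equation}\label{eq:end}
\biggl(\dashint_RF^\kappa\biggr)^{1/\kappa}\le C|R|^{-1/q}\norm f .
\end{equation}
More precisely, if $\varepsilon>0$, then for every $\lambda>0$
\begin{equation}\label{eq:dist}
\begin{aligned}
|\{F>\lambda\}|&\le C\varepsilon^{-\theta q}\lambda^{-q}\norm f^q&&(q<\infty),\\
|\{F>C(\varepsilon^{-\theta}+\lambda)\norm f\}|&\le Ce^{-\lambda}|R|&&(q=\infty),
\end{aligned}
\end{equation}
and for every $0<s<q$
\begin{equation}\label{eq:Ls}
\biggl(\dashint_RF^s\biggr)^{1/s}\le C(s)\,\varepsilon^{1/s-1/\kappa}|R|^{-1/q}\norm f .
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\varepsilon>0$. Let
\[
E_+=R^+\cap\{f>m\},\qquad E_-=R^-\cap\{f<m\},\qquad B=R^-\cap\{f\le m\}.
\]
Since $m$ is a median,
\[
|B|=\tfrac12|R|-|R^-\cap\{f>m\}|\ge|R\cap\{f>m\}|-|R^-\cap\{f>m\}|=|E_+| .
\]
Also $B\supset E_-$, and thus $|B|\ge\varepsilon|R|/2$. The set $R^-\setminus R^-(\varepsilon/2)$ has measure $\varepsilon|R|/4$. Hence $B'=B\cap R^-(\varepsilon/2)$ has measure at least $\varepsilon|R|/4$.

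Apply Theorem~\ref{thm:lag} with $\rho=0$ and $\sigma=\varepsilon/2\le\frac12$, and let $c$ be the resulting constant. On $B'$ we have $(f-c)_-\ge(c-m)_+$. We claim that
\begin{equation}\label{eq:cm}
(c-m)_+\le C\varepsilon^{-\theta}(\varepsilon|R|)^{-1/q}\norm f .
\end{equation}
For $q<\infty$ and $c>m$, this follows by letting $\lambda\uparrow c-m$ in the weak type estimate. For $q=\infty$, take $\lambda=\log(C/\varepsilon)$ with $C$ so large that the exceptional set has measure less than $|B'|$, and note that $\lambda\le C\varepsilon^{-\theta}$.

On $R^+$ we have
\[
F\le(f-c)_++(c-m)_+\chi_{E_+}.
\]
The first term satisfies \eqref{eq:dist} by Theorem~\ref{thm:lag}. The second satisfies it by \eqref{eq:cm} and $|E_+|\le\varepsilon|R|$. The reflection $-f(x,-t)$ gives the same bound on $R^-$, and \eqref{eq:dist} is proved.

The decreasing rearrangement $F^*$ vanishes on $[\varepsilon|R|,\infty)$. For $0<\tau<\varepsilon|R|$, \eqref{eq:dist} gives
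\[
F^*(\tau)\le C\varepsilon^{-\theta}\tau^{-1/q}\norm f\quad(q<\infty),\qquad
F^*(\tau)\le C\varepsilon^{-\theta}\log\frac{e\varepsilon|R|}\tau\,\norm f\quad(q=\infty).
\]
In the second case we used $\log(1/\varepsilon)\le C\varepsilon^{-\theta}$. Integrating the $s$th power over $(0,\varepsilon|R|)$ and recalling \eqref{eq:theta}, we obtain \eqref{eq:Ls}. The choice $s=\kappa$ gives \eqref{eq:end}.
\end{proof}

\section{Sharpness and comparison of the spaces}

All our examples come from the functions
\[
\phi_\delta(x,t)=\max\{-1,\min\{1,x_1-t/\delta\}\},\qquad0<\delta<1 .
\]
Up to a factor, these are truncated logarithms of the travelling wave solutions $e^{-bx_1+b^pt}$, $b^{1-p}=\delta$, of the equation $\partial_tu^{p-1}=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. In this section $Q=Q(0,1)$ and $R=R(0,0,1)$.

\begin{lemma}\label{lem:wave}
\begin{enumerate}
\item[(i)] If $P_i\subset Q\times\R$ are disjoint parabolic rectangles with centers $z_i$, then
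\[
\Bigl\lVert\bigl(|P_i|^{1/q}\,\omega_{\gamma,r}(\phi_\delta,P_i,\phi_\delta(z_i))\bigr)_i\Bigr\rVert_{\ell^q}\le C\delta^{1/\kappa}.
\]
In particular, $\norm{\phi_\delta}_R\le C\delta^{1/\kappa}$.
\item[(ii)] Let $P=R(0,0,\ell)$, where $\ell\le1$ and $\delta\le\ell^{p-1}$. For every $c\in\R$, the function
$(\phi_\delta-c)_+\chi_{P^+}+(\phi_\delta-c)_-\chi_{P^-}$ is at least $\ell/4$ on a subset of $\{|t|>\delta\ell/8\}$ of measure $2^{n-5}\ell^{n+1}\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P=R(y,u,\ell)\subset Q\times\R$, $c=\phi_\delta(y,u)$ and $\omega=\omega_{\gamma,r}(\phi_\delta,P,c)$. Both $(\phi_\delta-c)_+$ on $P^+$ and $(\phi_\delta-c)_-$ on $P^-$ are bounded by $(\ell-|t-u|/\delta)_+$. Therefore
\[
\omega\le C\ell\,\chi_{\{\gamma\ell^{p-1}<\delta\}}\quad(\gamma>0),\qquad\omega\le C\ell\min\{1,\delta\ell^{1-p}\}^{1/r}\quad(\gamma=0).
\]
If $u\ge2\delta$, then $c=-1=\min\phi_\delta$ and $\phi_\delta=c$ on $P^+$, so $\omega=0$. Similarly $\omega=0$ if $u\le-2\delta$. If $|u|<2\delta$, then
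\[
|P|\le\max\{1,\ell^p/\delta\}\,|P\cap Z|,\qquad Z=Q\times(-3\delta,3\delta).
\]
The sets $P_i\cap Z$ are disjoint and $|Z|\le C\delta$. It is thus enough to show that
\[
\omega\max\{1,\ell^p/\delta\}^{1/q}\le C\delta^\theta .
\]
For $\gamma>0$ this holds because $\omega\ne0$ forces $\ell^p\le\ell^{p-1}<\delta/\gamma$. For $\gamma=0$, consider
\[
W(\ell)=\ell\min\{1,\delta\ell^{1-p}\}^{1/r}\max\{1,\ell^p/\delta\}^{1/q},\qquad0<\ell\le1 .
\]
This continuous function is a multiple of a power on each of the three intervals determined by the points $\delta^{1/(p-1)}<\delta^{1/p}$, and it increases on the first one. Its maximum is hence one of
\[
W(\delta^{1/(p-1)})=\delta^{1/(p-1)},\qquad W(\delta^{1/p})=\delta^{1/p+1/(pr)},\qquad W(1)=\delta^{1/r-1/q}.
\]
The middle exponent is a convex combination of $1/(p-1)$ and $1/r$. All three exponents are therefore at least $\theta$.

(ii) The set $A=P\cap\{x_1>\ell/2,\ \delta\ell/8<t<\delta\ell/4\}$ has the stated measure. We have $\phi_\delta\ge\ell/4$ on $A$ and $\phi_\delta\le-\ell/4$ on $-A$. Use $A$ if $c\le0$ and $-A$ if $c>0$.
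\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\rho,\sigma\ge0$ and let $\rho+\sigma>0$ be sufficiently small. If the conclusion of Theorem~\ref{thm:lag} holds for all $f$ with a number $\Lambda$ in place of $(\rho+\sigma)^{-\theta}$, then $\Lambda\ge(\rho+\sigma)^{-\theta}/C$.
\end{theorem}

\begin{proof}
Take $f=\phi_\delta$ with $\delta=8(\rho+\sigma)$, and apply Lemma~\ref{lem:wave} with $\ell=1$. For $q<\infty$, the choice $\lambda=\frac15$ gives $\delta\le C\Lambda^q\delta^{q/\kappa}$, that is, $1\le C\Lambda\delta^\theta$. For $q=\infty$, the choice $\lambda=\log(C/\delta)$ gives $1\le C(\Lambda+\log(C/\delta))\delta^\theta$, and $\delta^\theta\log(C/\delta)\to0$ as $\delta\to0$.
\end{proof}

\begin{remark}
Some restriction on $\rho-\sigma$ is necessary in Theorem~\ref{thm:lag} when $\theta<1/(p-1)$. Translate $\phi_\delta$ in time by $1-2\delta$. Only rectangles with $\ell^p\le4\delta$ then contribute to the seminorm on $R$, and the proof of Lemma~\ref{lem:wave} bounds it by $C\delta^{\theta'+1/q}$ with
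\[
\theta'=\min\Bigl\{\frac1{p-1},\frac1p+\frac1{pr}\Bigr\}>\theta .
\]
For the gap $|t-(1-2\delta)|<\delta/8$, the preceding argument shows that a factor of order $\delta^{-\theta'}$ is needed.
\end{remark}

We can now describe all rearrangement invariant estimates without a lag.

\begin{theorem}\label{thm:ri}
Let $X$ be a rearrangement invariant quasi-Banach function space on $R$ with the Fatou property. The inequality
\[
\inf_{c\in\R}\bigl\lVert(f-c)_+\chi_{R^+}+(f-c)_-\chi_{R^-}\bigr\rVert_X\le C(X)\norm f
\]
holds for all $f\in PJN^+_{q,\gamma,r}(R)$ if and only if $\norm{\chi_A}_X\le C'(X)|A|^{1/\kappa}$ for all measurable $A\subset R$. In particular, it holds for every Lorentz space $L^{\kappa,u}$, $0<u\le\infty$, and fails for $L^{s,\infty}$ whenever $s>\kappa$.
\end{theorem}

\begin{proof}
If the inequality holds, then Lemma~\ref{lem:wave} with $\ell=1$ gives the bound for $\chi_A$ when $|A|<2^{n-5}$. Any other set is a union of boundedly many such sets.

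Conversely, let $F$ and $\varepsilon$ be as in Theorem~\ref{thm:main}. We may assume that $\norm f=1$ and $\varepsilon>0$. Fix $\kappa<s<q$. By \eqref{eq:Ls}, the set $E_j=\{F>2^j\varepsilon^{-1/\kappa}\}$ has measure at most $C2^{-js}\varepsilon$. We have
\[
F\le\varepsilon^{-1/\kappa}\chi_{\{F>0\}}+\sum_{j=0}^\infty2^j\varepsilon^{-1/\kappa}\chi_{E_j}.
\]
The first term is bounded in $X$, and the $j$th term of the series has quasinorm at most $C(X)2^{-j(s/\kappa-1)}$. By the Aoki--Rolewicz theorem, some positive power of an equivalent quasinorm is subadditive. Together with the Fatou property, this gives $\norm F_X\le C(X)$.
\end{proof}

Finally, for fixed $p$ and $q$, the number $\kappa(\gamma,r)$ determines the space.

\begin{corollary}\label{cor:spaces}
Let $\Omega\subset\R^n$ be a domain, $0<T<\infty$ and $\kappa=\kappa(\gamma,r)$.
\begin{enumerate}
\item[(i)] $PJN^+_{q,\gamma,r}(\Omega_T)=PJN^+_{q,0,\kappa}(\Omega_T)$, with equivalent seminorms.
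\item[(ii)] If $\Omega$ is bounded and $\kappa<s<q$, then $PJN^+_{q,0,s}(\Omega_T)$ is a proper subset of $PJN^+_{q,\gamma,r}(\Omega_T)$.
\end{enumerate}
In particular, for bounded $\Omega$ and $\gamma>0$,
\[
PJN^+_{q,0,r}(\Omega_T)=PJN^+_{q,\gamma,r}(\Omega_T)\quad\text{if and only if}\quad\frac1r\ge\frac1q+\frac1{p-1}.
\]
\end{corollary}

\begin{proof}
(i) Functions in either space are locally integrable to every power less than $q$, as noted after \eqref{eq:avg}. By \eqref{eq:end}, we have $|P|^{1/q}\omega_{0,\kappa}(f,P)\le C\norm f_P$ for every parabolic rectangle $P\subset\Omega_T$. Taking $\ell^q$ norms over a disjoint family gives one inclusion. If $r\le\kappa$, the other follows from H\"older's inequality. If $r>\kappa$, then $\gamma>0$, and we apply Theorem~\ref{thm:lag} to $PJN^+_{q,0,\kappa}(P)$ with $\rho=\sigma=\gamma$. Integration gives
\[
|P|^{1/q}\omega_{\gamma,r}(f,P)\le C\norm f_{PJN^+_{q,0,\kappa}(P)},
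\]
and we take $\ell^q$ norms again.

(ii) The inclusion follows from (i) and H\"older's inequality. After a translation and a parabolic dilation, $0\in\Omega\subset Q$. Choose rectangles $R_k=R(0,t_k,\ell_k)\subset\Omega_T$ with disjoint time intervals and $t_k\uparrow T$. For numbers $0<\delta_k\le\ell_k^p/2$ to be fixed, let
\[
f=\sum_{k=1}^\infty f_k,\qquad f_k(x,t)=2^{-k}\delta_k^{-1/\kappa}\bigl(\phi_{\delta_k}(x,t-t_k)-1\bigr).
\]
The term $f_k$ vanishes before the time interval of $R_k$ and is constant after it. Thus the sum is locally finite, $f$ is locally bounded in $\Omega_T$, and $f-f_k$ is constant on $R_k$. By Lemma~\ref{lem:wave}(ii),
\[
|R_k^+|^{1/q}\omega_{0,s}(f,R_k)\ge2^{-k}\delta_k^{1/s-1/\kappa}/C(s,\ell_k).
\]
Since $s>\kappa$, we can choose $\delta_k$ so small that the right-hand side exceeds $k$. Then $f\notin PJN^+_{q,0,s}(\Omega_T)$.

On the other hand, let $\nu=\min\{1,r\}$. For a parabolic rectangle $P\subset\Omega_T$ with center $z$,
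\[
\omega_{\gamma,r}(f,P,f(z))^\nu\le\sum_k\omega_{\gamma,r}(f_k,P,f_k(z))^\nu .
\]
Minkowski's inequality in $\ell^{q/\nu}$ and Lemma~\ref{lem:wave}(i) give $\norm f_{\Omega_T}^\nu\le C\sum_k2^{-k\nu}<\infty$. This proves (ii).

The last assertion follows because $\kappa(0,r)=\max\{\kappa_*,r\}$ and $\kappa(\gamma,r)=\kappa_*$ for $\gamma>0$.
\end{proof}

\end{document}
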